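\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\op}{\mathcal{O}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}

\title{An All-Orders Effective Operator Analysis of\\ Semi-Annihilating Dark Matter of Any Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dark matter whose stabilising symmetry is not a parity can semi-annihilate, turning two dark particles into one dark and one visible particle. The operators for this reaction have been listed for spins 0 and $1/2$ through dimension 6, and in part at dimension 7. We classify them for all spins and at every dimension. A closed formula gives their number, a monomial basis and their flavour symmetry, for arbitrary masses. For gauge singlet dark matter we also obtain the complete classification in the electroweak symmetric phase. For single-component dark matter of spin $j$ we find the dimension and the exact number of leading operators for each visible final state. The leading operators allow $s$-wave semi-annihilation in every channel except that of a scalar to a photon, which begins at dimension 13 and is $d$-wave. We also identify all channels that are velocity suppressed to all orders. At low spin, six operators complete the known list of fifteen through dimension 7. Two of them give an $s$-wave gamma-ray line with only two dark matter fields.
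\end{abstract}

\section{Introduction}\label{sec:intro}

Thermal dark matter (DM) is testable because the reaction that fixes its abundance is usually related by crossing to scattering and production. Semi-annihilation (SA) loosens this relation~\cite{Hambye,DT}. When the symmetry that stabilises DM is not a $\mathbb{Z}_2$, two dark particles can turn into one dark particle and one Standard Model (SM) particle $V$. The cosmic-ray and cosmological signals of this reaction remain under active study~\cite{DMT,DMS,BGIMR}. To interpret them without choosing a model, one needs to know which interactions can exist, at what order, and which survive at low velocity.

Cai and Spray~\cite{CS} addressed this question for scalar and spin-$1/2$ dark sectors. They listed the $2\to2$ SA operators through dimension 6, with selected terms at dimension 7. For gauge singlet DM and no other light dark states they obtained fifteen operators, two of which survive for a single DM species. They also treated unstable dark partners, and proved that three scalars and a photon or gluon have no $s$-wave contact amplitude.

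Much more general tools have since been developed. There are DM operator bases to fixed dimension~\cite{CDPS,AAJM}, and an effective theory for DM of any spin~\cite{CKRV}. Massive spinor variables~\cite{AHH} turn operators into polynomial amplitudes, which can be sorted into helicity categories~\cite{DKMSW,DeAngelis} and constructed from their massless limits~\cite{DMSZ,DMYZ,Ni}. The recent reduction algorithm of Ref.~\cite{Xiao} keeps all masses, with independence checked at bounded degree. Each of these constructions is run for one choice of spins and one dimension. Hilbert series~\cite{HLMM,GHLMM} and lists of primary operators~\cite{CCLL} reach all dimensions, again one choice of spins at a time. For three identical particles, which is the situation in single-component SA, Ref.~\cite{CCLL} could not exclude further primary operators at high dimension.

Here we solve the four-point problem in closed form, with the spins and the dimension as free parameters. We take from the works above the use of helicity categories and massless limits. Treating amplitudes as a module over Mandelstam polynomials goes back to Refs.~\cite{Williams,Hepp}, and its permutation structure was used in Refs.~\cite{HLMM,Chowdhury}. Commutative algebra was applied to massless spinor variables in Refs.~\cite{DLP,EPS}. To our knowledge, the closed formula and the all-spin results for SA that follow from it are new.

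Section~\ref{sec:method} fixes our assumptions and states the general formula. We apply it to purely stable dark sectors in Section~\ref{sec:DMonly} and to dark partners in Section~\ref{sec:DP}. Section~\ref{sec:ID} determines which channels can give indirect detection signals, and we conclude in Section~\ref{sec:conc}. The proofs are in the appendices: the basis in Appendix~\ref{app:basis}, flavour symmetry and dimensions in Appendix~\ref{app:sym}, the leading operators in Appendix~\ref{app:lead}, and threshold behaviour in Appendix~\ref{app:thr}.

\section{Methodology and Notation}\label{sec:method}

We make the following assumptions:
\begin{itemize}
\item The dark sector contains any number of massive particles, of any spin.
\item SA proceeds through local operators with three dark fields. We classify their contact amplitudes with one SM particle, modulo equations of motion, integration by parts and Fierz identities.
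\item Photons and gluons enter contact terms through field strengths. Neutrinos are massless, and there is no right-handed neutrino.
\end{itemize}
We count complex Wilson coefficients, with Hermitian conjugates understood.

\subsection{Operators and amplitudes}

Legs $1,2,3$ are dark, leg 4 is visible, and all momenta are incoming. We write $p_i$ as a $2\times2$ matrix with adjugate $\bar p_i$. A massive spin state is described by commuting spinors $\lambda_i,\lt_i$, whose little group index is contracted with an auxiliary variable~\cite{AHH}. They obey
\begin{equation}\label{eq:rel}
p_i\lt_i=m_i\lambda_i\,,\qquad \bar p_i\lambda_i=m_i\lt_i\,,\qquad \det p_i=m_i^2\,,\qquad P\equiv\sum_i p_i=0\,.
\end{equation}
Independent operators correspond to Lorentz invariant polynomials of degree $2j_i$ in $(\lambda_i,\lt_i)$, modulo Eq.~\eqref{eq:rel}.

A polynomial belongs to the \emph{category} $(h_1h_2h_3h_4;k)$ if it has $j_i-h_i$ factors of $\lambda_i$, $j_i+h_i$ factors of $\lt_i$, and $k$ momenta in total. For a massive leg $h_i=-j_i,\ldots,j_i$. For a massless leg $h_i$ is its helicity and $j_i=\abs{h_i}$. We set
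\begin{equation}
j_T=\sum_i j_i\,,\qquad h_T=\sum_i h_i\,,\qquad \delta=j_T+k\,,\qquad d=4+\delta\,.
\end{equation}
The number of fermions is even, so these are integers. The number $d$ is the operator dimension when a spin-$j$ field is assigned dimension $1+j$, as in Ref.~\cite{CKRV}. For scalars, spin-$1/2$ fields and field strengths this is the usual dimension.

The three channels are labelled by $c=1,2,3$, with $s_c=(p_c+p_4)^2$. For any four numbers $z_i$ we define
\begin{equation}
\hat z_c=2(z_c+z_4)-\sum_i z_i\,.
\end{equation}
The \emph{massless limit} replaces $p_i$ by $|i\rangle[i|$, and turns a contraction into a product of $\delta$ brackets $\ab{il}$ and $[il]$. A bracket is in channel $c$ if it joins legs $c$ and 4, or joins the other two legs. Lastly, $\Pol_N$ is the space of homogeneous polynomials of degree $N$ in $s_1,s_2,s_3$, modulo $s_1+s_2+s_3$. It has dimension $N+1$.

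\subsection{The general formula}

\begin{theorem}\label{thm:basis}
The category $(h_i;k)$ contributes independent operators if and only if
\begin{equation}\label{eq:exist}
\delta\equiv h_T \pmod 2\qquad\text{and}\qquad \delta\geq 2j_i+\abs{h_T-2h_i}\quad\text{for } i=1,\ldots,4\,.
\end{equation}
When this holds, define
\begin{equation}\label{eq:N}
\xi_c=\max\bigl(\abs{\hat h_c},\,\abs{\hat\jmath_c}-k\bigr)\,,\qquad N=\tfrac12\,(\delta-\xi_1-\xi_2-\xi_3)\,.
\end{equation}
\begin{enumerate}
\item For $k\geq1$ there are $N+1$ operators. For each $e=0,\ldots,N$ there is a contraction whose massless limit is non-zero and has exactly $\xi_3+2e$ brackets in channel 3. Any one of them may be chosen.
\item For $k=0$ there are $(N_L+1)(N_R+1)$ operators, where
\begin{equation}
N_{L,R}=\min_i\min\bigl(j_i\mp h_i,\ \tfrac12(j_T\mp h_T)-(j_i\mp h_i)\bigr)\,,\qquad N_L+N_R=N\,.
\end{equation}
They are a common bracket monomial times
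\[
(\ab{12}\ab{34})^{e}\,(\ab{23}\ab{14})^{N_L-e}\,([12][34])^{e'}\,([23][14])^{N_R-e'},
\]
with $0\leq e\leq N_L$ and $0\leq e'\leq N_R$.
\end{enumerate}
Together these operators form a basis, for all values of the non-zero masses. Those with $d\leq D$ span all operators with $d\leq D$.
\end{theorem}

When two or three dark legs have the same spin, the Wilson coefficients are tensors in flavour. Each operator multiplet is symmetric ($S$), antisymmetric ($A$) or, for three indices, of mixed symmetry ($M$). With three indices and $n$ flavours, an $S$, $M$ or $A$ multiplet has $\binom{n+2}{3}$, $n(n^2-1)/3$ or $\binom n3$ coefficients. Only $S$ survives for one flavour.

\begin{theorem}\label{thm:flav}
Consider an allowed category with $k\geq1$, together with its images under permutations of dark legs of equal spin. If two of these legs have equal $h_i$, label them 1 and 2 and set $\eta=(-1)^{h_3-h_4}$. For three equal spins and $\eta=+1$, the numbers of $(S,M,A)$ multiplets are the coefficients of $t^N$ in
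\begin{equation}\label{eq:flav}
\frac{(1,\ t+t^2,\ t^3)}{(1-t^2)(1-t^3)}\,,\qquad
\frac{(1,\ 1+t,\ t)}{(1-t)(1-t^2)}\,,\qquad
\frac{(1,\ 2,\ 1)}{(1-t)^2}\,,
\end{equation}
when three, two or none of $h_1,h_2,h_3$ coincide. The last case does not involve $\eta$. For $\eta=-1$, $S$ and $A$ are exchanged. When only legs 1 and 2 are permuted, the second ($h_1=h_2$) or third ($h_1\neq h_2$) expression applies, with $M$ omitted. For $k=0$ one adds the results for $\bigl(N-2r,(-1)^r\eta\bigr)$ over $r=0,\ldots,\min(N_L,N_R)$.
\end{theorem}

The same basis works for other power countings. Give leg $i$ any weight $w_i(h_i)$ with $\abs{w_i(h+1)-w_i(h)}\leq1$, and define the dimension as $k+\sum_i w_i(h_i)$. The last sentence of Theorem~\ref{thm:basis} then still holds. In particular, $w=1+\abs h$ gives the canonical counting, in which every massive boson has dimension 1 and every massive fermion $3/2$.

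As a check, take four massive vectors, for which the number of derivatives is $k+\sum\abs{h_i}$. Group the categories as $(0000)$, $(\pm000)$, $(\pm\pm00)$, $(+-00)$, $(\pm\pm\pm\,0)$, $(\pm\pm\mp\,0)$, $(\pm\pm\pm\pm)$, $(++--)$. With zero, two and four derivatives, Theorem~\ref{thm:basis} gives
\begin{equation}
4\,,\qquad 4+16+24+12=56\,,\qquad 5+24+36+24+16+24+6+6=141\,.
\end{equation}
These agree with the numbers obtained by computer reduction in Ref.~\cite{Xiao}.

Theorem~\ref{thm:basis} also supplies the bound on primary operators that was missing in Ref.~\cite{CCLL}. For any pattern of identical particles, all operators are obtained by multiplying those with
\begin{equation}\label{eq:prim}
k\leq 2\max_i j_i+6
\end{equation}
by symmetric polynomials in the $s_c$ and taking linear combinations.

\section{Dark Matter Only Models}\label{sec:DMonly}

Let all three dark fields be gauge singlets, so that $V$ is a Higgs boson, $Z$, photon or neutrino. We write $d_U$ for the dimension in the electroweak (EW) unbroken phase, and $J_\mu=iH^\dagger\overleftrightarrow{D_\mu}H$. To all orders, a basis of SA amplitudes ordered by $d_U$ is obtained from Theorem~\ref{thm:basis} by using the gauge singlets of Table~\ref{tab:portal} for leg 4. Operators with further Higgs insertions, or with $W_{\mu\nu}$, give no additional $2\to2$ contact amplitudes. This is proved in Appendix~\ref{app:sym}.

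\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
SM factor & $H^\dagger H$ & $LH$ or its conjugate & $B_{\mu\nu}$ & $J_\mu$ & $\partial_{[\mu}J_{\nu]}$\\
\hline
Final state & Higgs & neutrino & $\gamma$ and $Z$ & $Z$ & $Z$\\
$(j_4,h_4)$ & $(0,0)$ & $(\frac12,\mp\frac12)$ & $(1,\pm1)$ & $(1,0)$ & $(1,\pm1)$\\
$d_U-d$ & 1 & 1 & 0 & 1 & 2\\
\hline
\end{tabular}
\caption{The SM factors needed for gauge singlet DM.}\label{tab:portal}
\end{table}

Below, counts for $B_{\mu\nu}$ include both helicities. Those for $\partial_{[\mu}J_{\nu]}$ are identical, two dimensions higher, and we omit them. Neutrino counts are for one generation and one of the two conjugate factors, as in Ref.~\cite{CS}.

\subsection{Scalar and fermion dark matter}

For scalars $\phi$ and spin-$1/2$ fields $\chi$, Eqs.~\eqref{eq:exist} and~\eqref{eq:N} give Table~\ref{tab:towers}. Each entry starts a tower, in which $N$ grows by one when $d_U$ grows by two. Summing Eq.~\eqref{eq:flav} over the towers gives Table~\ref{tab:series}. These low-spin series are also accessible to Hilbert series methods, and several have SM analogues in Ref.~\cite{CCLL}.

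\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}
\hline
Class & $(h_1h_2h_3)$: lowest $d_U$, value of $N$ there, $\eta$\\
\hline
$\phi^3H^\dagger H$ & $(000)$: $5,0,+$\\
$\phi^3J$ & $(000)$: $7,1,+$\\
$\phi^3B$ & $(000)$: $7,0,-$\\
$\chi^3LH$ & $(---)$: $7,1,+$;\quad $(++-)$: $7,0,+$;\quad $(--+)$ and $(+++)$: $8,0,-$\\
$\phi^2\chi LH$ & $(00-)$: $6,0,+$;\quad $(00+)$: $7,0,-$\\
$\chi^2\phi H^\dagger H$ & $(\pm\pm0)$: $6,0,+$;\quad $(+-0)$: $7,0$\\
$\chi^2\phi J$ & $(\pm\pm0)$: $8,1,+$;\quad $(+-0)$: $7,0$\\
$\chi^2\phi B$ & $(++0)$: $6,0,-$;\quad $(+-0)$: $7,0$;\quad $(--0)$: $8,0,-$\\
\hline
\end{tabular}
\caption{All operator towers for spins 0 and $1/2$. We take $h_4=-\frac12$ for $LH$ and $h_4=+1$ for $B$. The towers with $h_4=-1$ are the mirror images.}\label{tab:towers}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Class & $S$ & $M$ & $A$\\
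\hline
$\phi^3H^\dagger H$ & $q^5$ & $q^7+q^9$ & $q^{11}$\\
$\phi^3J$ & $q^9+q^{11}-q^{15}$ & $q^7+q^9$ & $q^{11}$\\
$\phi^3B$ & $2q^{13}$ & $2q^9+2q^{11}$ & $2q^7$\\
$\chi^3LH$ & $q^7+2q^9+q^{10}+2q^{11}$ & $2q^7+q^8+3q^9+3q^{10}$ & $2q^8+q^9+q^{10}$\\
 & ${}+q^{12}+2q^{14}-q^{15}$ & ${}+2q^{11}+3q^{12}+q^{13}+q^{14}$ & ${}+2q^{11}+q^{12}+q^{13}$\\
\hline\hline
$\phi^2\chi LH$ & $q^6+q^9$ & & $q^7+q^8$\\
$\chi^2\phi H^\dagger H$ & $2q^6+q^7+q^9$ & & $q^7+2q^8+q^9$\\
$\chi^2\phi J$ & $q^7+2q^8+q^9+2q^{10}-2q^{12}$ & & $q^7+2q^8+q^9$\\
$\chi^2\phi B$ & $2(q^7+q^8+q^9+q^{10})$ & & $2(q^6+q^7+q^8+q^9)$\\
\hline
\end{tabular}
\caption{The number of multiplets of dimension $d_U$ is the coefficient of $q^{d_U}$ after dividing by $(1-q^4)(1-q^6)$ (top) or $(1-q^2)(1-q^4)$ (bottom).}\label{tab:series}
\end{table}

There are 22 multiplets through dimension 7. The fifteen operators of Ref.~\cite{CS} account for sixteen, since their $\op_{7U}^{LL}$ contains both an $S$ and an $M$. With $\breve B$ denoting $B$ or its dual, the other six are
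\begin{equation}\label{eq:six}
a^{ijk}\phi_i\,\partial^\mu\phi_j\,\partial^\nu\phi_k\,\breve B_{\mu\nu}\,,\qquad
a^{ij}\,\bar\chi^c_i\gamma^\mu\chi_j\,\partial^\nu\phi\,\breve B_{\mu\nu}\,,\qquad
s^{ij}\,\bar\chi^c_i\gamma^\mu\gamma^5\chi_j\,\partial^\nu\phi\,\breve B_{\mu\nu}\,,
\end{equation}
where $s$ is symmetric and $a$ is antisymmetric. The first pair was set aside in Ref.~\cite{CS} because it is $p$-wave. The last pair needs only one fermion and one scalar. The conclusion drawn there that a photon requires at least three DM fields therefore fails at dimension 7.

\subsection{Single-component dark matter of any spin}

Now take one complex field of spin $j$, stabilised by a $\mathbb Z_3$. A boson can semi-annihilate to a Higgs boson, $Z$ or photon, and a fermion to a neutrino.

\begin{theorem}\label{thm:single}
For each SM factor, the lowest dimension of an SA operator and the number of independent operators of that dimension are as in Table~\ref{tab:single}. In every row except $B_{\mu\nu}$ with $j=0$, some operator of that dimension has a non-zero $s$-wave amplitude whenever $m_V$ is below the DM mass. For $j=0$, all contact amplitudes with a photon give $\sigma v=O(v^4)$.
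\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|}
\hline
SM factor & Spin & Lowest $d_U$ & Number of operators\\
\hline
$H^\dagger H$ & $j$ even & $3j+5$ & $(j+1)(j+2)(j+3)/6$\\
 & $j\geq3$ odd & $3j+5$ & $(j-1)j(j+1)/6$\\
 & $j=1$ & 9 & 4\\
\hline
$B_{\mu\nu}$ & $j\geq2$ even & $3j+5$ & $j(j^2+2j-1)$\\
 & $j$ odd & $3j+5$ & $j(j+1)(j+3)$\\
 & $j=0$ & 13 & 2\\
\hline
$J_\mu$ & $j\geq1$ & $3j+6$ & $2j(j+1)(j+2)/3$\\
 & $j=0$ & 9 & 1\\
\hline
$LH$ & $r=j+\frac12$ odd & $3r+4$ & $r(r+1)(2r+1)/6$\\
 & $r=j+\frac12$ even & $3r+4$ & $r(r-1)(2r+5)/6$\\
\hline
\end{tabular}
\caption{Leading operators for single-component DM. The DM field has dimension $1+j$.}\label{tab:single}
\end{table}

The two single-component operators of Ref.~\cite{CS} are the entries $j=0$ for $H^\dagger H$ and $j=1/2$ for $LH$. A single scalar can also produce a $Z$ in the $s$-wave, first through $(\partial_\nu\phi\,\partial^\nu\phi)\,\partial_\mu\phi\,J^\mu$. Every non-zero integer spin can produce an $s$-wave photon line, at a dimension no higher than that of any other channel. Its energy is three quarters of the DM mass. Lines from SA among several vector states were studied in Ref.~\cite{DMT}.

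\section{Dark Partner Models}\label{sec:DP}

If leg 3 is an unstable dark partner, it may carry SM charges and $V$ can be any SM particle. Theorems~\ref{thm:basis} and~\ref{thm:flav}, with only legs 1 and 2 permuted, then give the broken phase basis for all spins and dimensions.

They also expose redundancies in the earlier lists. For scalar DM, a scalar partner $\omega$ and the Higgs boson $h$, dimension 6 has $N=1$ and hence one $S$ and one $A$. Reference~\cite{CS} lists two symmetric operators, $\op_{6B}^{h\omega\partial}$ and $\op_{6B}^{\partial h\omega}$. Moving $\partial^2$ from $\phi_i\phi_j$ to $\omega h$ gives the relation between them,
\begin{equation}
\partial_\mu\phi_i\partial^\mu\phi_j\,\omega h-\phi_i\phi_j\,\partial_\mu\omega\,\partial^\mu h\simeq\tfrac12\,(m_i^2+m_j^2-m_\omega^2-m_h^2)\,\phi_i\phi_j\,\omega h\,.
\end{equation}
Similarly, four fermions of equal chirality have $(N_L,N_R)=(1,0)$ or $(0,1)$, and so only one $S$. The symmetric part of their $\op_{6B}^{f\chi LL}$ is thus a Fierz transform of $\op_{6B}^{f\psi LL}$, and likewise for $RR$.

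When $V$ is a quark, lepton or gluon, we can also give the unbroken phase basis for arbitrary dark multiplets $R_{1,2,3}$ with gauge invariant masses. Let $R_4$ be the SM multiplet of the field with label $h_4$. Choose a basis of colourless, electrically neutral tensors in $R_1\otimes R_2\otimes R_3\otimes R_4$, each of definite hypercharge and weak isospin $I$. Their products with the amplitudes of Theorem~\ref{thm:basis} form a basis ordered by
\begin{equation}\label{eq:iso}
d_U=d+2I\,.
\end{equation}
For repeated fields, the gauge indices are included among the flavour indices of Theorem~\ref{thm:flav}.

\section{Consequences for Indirect Detection}\label{sec:ID}

DM moves slowly today, so the most important question for indirect searches is whether an amplitude survives at threshold. Let legs 1 and 2 be the initial state, with $m_1+m_2>m_3+m_4$. Define $j_{\max}=j_1+j_2$ if they are distinguishable, and $j_{\max}=2\lfloor j_1\rfloor$ if they are identical.

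\begin{theorem}\label{thm:thr}
Every threshold amplitude allowed by rotations and by the statistics of the initial pair is produced by some operator. A channel allowed by the internal symmetries has no $s$-wave at any order if and only if $V$ is a photon or gluon and $j_3=j_{\max}=0$.
\end{theorem}

There are therefore exactly two suppressed cases. One is that of three scalars, found in Ref.~\cite{CS}. In the other, two identical spin-$1/2$ particles produce a scalar and a photon or gluon. Crossing symmetry among three identical fields imposes no further threshold rule.

As an example, give a Dirac fermion $\chi$ and a scalar $\phi$ charges 1 and 2 under a $\mathbb Z_4$. Both are stable if $m_\phi<2m_\chi$. From Eq.~\eqref{eq:six}, take
\begin{equation}
\mathcal L\supset\frac{c}{2\Lambda^3}\,\bar\chi^c\gamma^\mu\gamma^5\chi\,\partial^\nu\phi\,B_{\mu\nu}+\text{h.c.}
\end{equation}
The reaction $\chi\chi\to\phi^\dagger\gamma$ is suppressed, but $\chi\phi\to\bar\chi\gamma$ is not. Let $M=m_\chi+m_\phi$, so that $E_\gamma=(M^2-m_\chi^2)/2M$. At threshold, in radiation gauge, the amplitude is $c\cos\theta_W\,m_\phi E_\gamma\,\varepsilon^*_\mu\,\bar u(p')\gamma^\mu\gamma^5u(p)/\Lambda^3$ up to a phase. The square of the spinor factor, summed over spins and polarisations, is $8(p\cdot p'+m_\chi^2)=4m_\chi(M+m_\chi)^2/M$. We average over the initial spin and multiply by the flux and phase space factor $E_\gamma/(16\pi m_\chi m_\phi M)$ to find
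\begin{equation}
\sigma v\,(\chi\phi\to\bar\chi\gamma)=\frac{\abs c^2\cos^2\theta_W}{8\pi\Lambda^6}\,\frac{(2m_\chi+m_\phi)^2}{(m_\chi+m_\phi)^2}\,m_\phi E_\gamma^3\,.
\end{equation}

\section{Conclusions}\label{sec:conc}

We have classified the contact interactions for $2\to2$ semi-annihilation with no restriction on spin, dimension or number of flavours. There are three main results. Equations~\eqref{eq:exist}--\eqref{eq:flav} replace case-by-case operator reduction by a closed formula, which applies equally to other four-particle processes. Table~\ref{tab:single} extends the two known single-component operators to the leading interactions for every spin and final state. Theorem~\ref{thm:thr} gives the complete list of channels that are velocity suppressed at all orders.

Some questions remain outside this analysis. When the dark fields carry EW charges and $V$ is a Higgs or EW gauge boson, our classification is for the broken phase only. Gauge invariance there ties contact terms to three-point couplings. We have not treated $2\to3$ reactions or UV completions, which are especially restrictive at high spin. We have also derived no new experimental limits. The photon lines identified here are natural targets for such a study.

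\appendix

\section{Proof of the Basis Theorem}\label{app:basis}

We use two results from commutative algebra. First, a ring spanned by the monomials whose exponents are the lattice points of a rational polyhedral cone is Cohen--Macaulay~\cite{Hochster}. Second, in a graded Cohen--Macaulay ring, $r$ homogeneous elements whose zero set has codimension $r$ form a regular sequence~\cite{BH}. All linear relations among them then follow from the trivial antisymmetric ones. The quotient is equidimensional and has no embedded components, so it has no nilpotent elements if it is generically reduced.

\subsection{One leg}

Any contraction of $p$ with $\lambda$, $\lt$ or $p$ of the same leg can be removed using Eq.~\eqref{eq:rel}, leaving fewer momenta. The wavefunctions of one leg are therefore spanned by the totally symmetrised tensors $\lambda^a\lt^bp^k$ with $a+b=2j$. These are non-zero and form the inequivalent Lorentz multiplets $(\frac{a+k}2,\frac{b+k}2)$, so they are independent. Modulo terms with fewer momenta, they are elements of
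\begin{equation}
T=\mathbb C[\lambda,\lt,p]/(p\lt,\ \bar p\lambda,\ \det p)\,.
\end{equation}
A massless leg uses the part of $T$ with $a=0$ or $b=0$.

The substitution $p=z|\lambda\rangle[\lt|$ kills none of these multiplets. It identifies $T$ with the span of the monomials in $z,\lambda,\lt$ whose degree in $z$ is at most their degree in $\lambda$, and at most their degree in $\lt$. Hence $T^{\otimes4}$ is Cohen--Macaulay, of dimension 20.

\subsection{Momentum conservation}

Consider the locus $P=0$ in the variety of $T^{\otimes4}$, and let $r$ be the number of non-zero momenta. These are null, and $r=1$ is impossible. For $r=3,4$, the four equations $P=0$ have independent differentials unless all momenta are parallel, which is a set of dimension $r+1$. For $r=0,2,3,4$ the momenta thus have $0,3,5,8$ parameters. The spinors of a leg add two parameters if $p_i\neq0$, and four if $p_i=0$. The four strata have dimensions
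\begin{equation}
16,\quad15,\quad15,\quad16\,.
\end{equation}
So the components $P_\mu$ form a regular sequence, and the locus is the closure of the strata $r=0$ and $r=4$.

This shows that masses cannot change the count. Suppose that $f=P_\mu g^\mu$ in the massive theory, and that the terms on the right with the most momenta cancel. By regularity, the leading part of $g^\mu$ is $P_\nu g^{\mu\nu}$ with $g^{\mu\nu}$ antisymmetric. Subtracting it lowers the degree of $g^\mu$ and leaves $f$ unchanged. After finitely many steps, the leading part of $f$ is a multiple of $P$ in $T^{\otimes4}$. The operators with $k$ momenta, modulo those with fewer, are therefore the Lorentz invariants of degree $k$ in
\begin{equation}
Q=T^{\otimes4}/(P)\,.
\end{equation}
This ring does not involve the masses, and is a direct sum over categories.

Next, $Q$ has no nilpotent elements. At a generic point with $r=4$, the variety of $T^{\otimes4}$ is smooth and $dP$ has rank four. At a generic point with $r=0$, the variables $(z_i,\lambda_i,\lt_i)$ are local coordinates. There $dP=\sum_i dz_i\,|i\rangle[i|$ also has rank four, because four generic null vectors are independent.

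An element of a category with $k\geq1$ vanishes on the stratum $r=0$. If its massless limit is zero, it vanishes at $z_i=1$. By homogeneity in each $\lambda_i$ it then vanishes for all $z_i\neq0$, which is a dense subset of the stratum $r=4$. It is therefore zero in $Q$. Thus \emph{for $k\geq1$ the massless limit is injective on each category}. For $k=0$ momentum conservation imposes no relation.

\subsection{Bracket monomials}

Put $k_i$ momenta on leg $i$, with $\sum_ik_i=k$. In the massless limit that leg has $\ell_i=j_i-h_i+k_i$ angle spinors and $\tilde\ell_i=j_i+h_i+k_i$ square spinors. There are $n=(\delta-h_T)/2$ angle brackets and $\tilde n=(\delta+h_T)/2$ square brackets. This gives the parity condition in Eq.~\eqref{eq:exist}.

The exponent of $\ab{c4}$ exceeds that of the complementary bracket by $\hat\ell_c/2$. Every angle monomial is therefore a fixed monomial, with $\abs{\hat\ell_c}/2$ brackets in channel $c$, times
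\begin{equation}\label{eq:free}
\frac n2-\frac14\sum_c\abs{\hat\ell_c}=\min_i\min(\ell_i,\,n-\ell_i)
\end{equation}
factors chosen freely from
\begin{equation}\label{eq:prod}
\ab{23}\ab{14}\,,\qquad\ab{31}\ab{24}\,,\qquad\ab{12}\ab{34}\,.
\end{equation}
In Eq.~\eqref{eq:free} we used $\sum_c\abs{\hat\ell_c}=\max_i\abs{4\ell_i-2n}$. For unconstrained spinors, the only relation is the Schouten identity, by which the three products sum to zero. The same holds for square brackets. This gives the count and the basis for $k=0$.

In general, monomials exist precisely when all $\ell_i\leq n$ and $\tilde\ell_i\leq\tilde n$. This is the condition
\begin{equation}
k_i\leq u_i\equiv\tfrac12\bigl(\delta-2j_i-\abs{h_T-2h_i}\bigr)\,,
\end{equation}
and we call such a distribution \emph{admissible}. It requires all $u_i\geq0$, which is Eq.~\eqref{eq:exist}. That is also sufficient, because $\delta\geq j_T$ and $\delta\geq2j_i$ imply
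\begin{equation}\label{eq:room}
\sum_iu_i-k=\delta-\max_{c,i}\bigl(\abs{h_T},\abs{\hat h_c},2\abs{h_i}\bigr)\geq0\,.
\end{equation}

We also need to compare monomials in massless kinematics. The solutions of $\sum_i|i\rangle[i|=0$ form an irreducible variety, since the two rows of $\lambda$ lie in a plane in $\mathbb C^4$ and those of $\lt$ lie in its annihilator. We may therefore work where all $s_c\neq0$. There, momentum conservation makes the three products in Eq.~\eqref{eq:prod} proportional to $s_1,s_2,s_3$, and likewise for square brackets. Take two monomials with the same helicities, having $y_c$ and $y'_c$ brackets in channel $c$; negative exponents are allowed. Their ratio is
\begin{equation}\label{eq:ratio}
\pm\prod_cs_c^{(y_c-y'_c)/2}\,.
\end{equation}
To see this, replace each $[il]$ by $\pm s_c/\ab{il}$. The remaining angle brackets have weight zero on each leg, so they combine into ratios of the products~\eqref{eq:prod}. The exponents follow from $\abs{\ab{il}}=\abs{[il]}=\abs{s_c}^{1/2}$ at real momenta.

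\subsection{Counting}

Assume Eq.~\eqref{eq:exist}. For an admissible distribution, the least possible number of brackets in channel $c$ is
\begin{equation}
x_c=\tfrac12\bigl(\abs{\hat\ell_c}+\abs{\hat{\tilde\ell}_c}\bigr)=\max\bigl(\abs{\hat h_c},\abs{\hat\jmath_c+\hat k_c}\bigr)\geq\xi_c\,.
\end{equation}
We use the same formula to define $x_c$ for any distribution. All these numbers have the parity of $\hat h_c$. By Eq.~\eqref{eq:ratio}, the massless limit of the category lies in $\Xi\,\Pol_N$, where $\Xi$ is a ratio of bracket monomials with $\xi_c$ brackets in channel $c$.

Any two of the $\hat k_c$ take the values $-k,-k+2,\ldots,k$ independently, since they specify the row and column sums of a $2\times2$ array of the $k_i$. So any two of the bounds $x_c\geq\xi_c$ can be saturated together.

They can also be saturated admissibly. If $k_i>u_i$, then Eq.~\eqref{eq:room} gives a leg $l$ with $k_l<u_l$, and we move one momentum from $i$ to $l$. Suppose that $\ell_i>n$; the case $\tilde\ell_i>\tilde n$ is the same. In each channel, the pair containing $i$ has at least two more angle spinors than the other pair. The move does not affect the channel that pairs $i$ with $l$. In the other two it lowers $\abs{\hat\ell_c}$ by two and raises $\abs{\hat{\tilde\ell}_c}$ by at most two. No $x_c$ increases, and repeating the move gives an admissible distribution.

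Choose admissible distributions $K$ with $x_3=\xi_3$, and $K'$ with $x_1=\xi_1$ and $x_2=\xi_2$. We can pass from $K$ to $K'$ by moving one momentum at a time, keeping $0\leq k_i\leq u_i$. Each step changes $x_3$ by 0 or $\pm2$. This produces monomials with $y_3=\xi_3,\xi_3+2,\ldots,x_3(K')$. For $K'$, placing the free factors in channel 3 one at a time gives the remaining values, up to $\delta-\xi_1-\xi_2=\xi_3+2N$.

After division by $\Xi$, these $N+1$ monomials vanish to the distinct orders $0,\ldots,N$ at $s_3=0$. They are therefore a basis of $\Xi\,\Pol_N$. Together with injectivity, this proves Theorem~\ref{thm:basis}.

\section{Tensor Symmetries and Operator Dimensions}\label{app:sym}

\noindent\textbf{Flavour.} Since $Q$ does not involve the masses, we can impose Bose or Fermi symmetry there, even for non-degenerate flavours. The flavour multiplets are the irreducible components of the permutation action, with the Fermi sign included.

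Suppose that $j_1=j_2$ and $h_1=h_2$, so that $\xi_1=\xi_2$. By Eq.~\eqref{eq:ratio}, up to a sign and powers of $s_3$ and $s_1s_2$,
\begin{equation}
\Xi=[12]^{2h_1-h_3+h_4}\,([13][23])^{h_3-h_4}\,[34]^{2h_4}\,.
\end{equation}
Including the statistics factor $(-1)^{2h_1}$, exchange of legs 1 and 2 multiplies $\Xi$ by $\eta$. The permutations that fix a category thus act on it as on $\Pol_N$, times the sign character if $\eta=-1$. The representation on all images of the category is induced from this one.

Under $S_3$, the ring $\bigoplus_N\Pol_N$ is free over the symmetric polynomials $\sigma_2=\sum s_c^2$ and $\sigma_3=s_1s_2s_3$. Its generators are $S,M,M,A$ in degrees $0,1,2,3$. Under $S_2$, it is free over $s_3$ and $(s_1-s_2)^2$, with the even generator 1 and the odd generator $s_1-s_2$. Even and odd representations of $S_2$ induce $S+M$ and $A+M$, and the trivial group induces $S+2M+A$. This gives Eq.~\eqref{eq:flav}.

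For $k=0$ the representation is $\Pol_{N_L}\otimes\Pol_{N_R}$ times a character. The massless limit is multiplication onto $\Xi\,\Pol_N$, so the character is again that of $\Xi$. The Clebsch--Gordan series $\Pol_{N_L}\otimes\Pol_{N_R}=\bigoplus_r\mathrm{sgn}^r\otimes\Pol_{N-2r}$ completes the proof of Theorem~\ref{thm:flav}.

\medskip\noindent\textbf{Other power countings.} Expand a polynomial of category $(h;k)$ in our basis in $Q$. The difference between the two sides is a Lorentz invariant combination of the relations~\eqref{eq:rel} at $m_i=0$, with every term in the same category. Restoring the masses leaves two kinds of remainder. One has a factor $m_i$, $k-1$ momenta, and $h_i$ shifted by $\pm1$. The other has a factor $m_i^2$, $k-2$ momenta and the same $h$. Neither raises $k+\sum w_i(h_i)$. By induction on $k$, an operator reduces to basis elements of no greater dimension.

\medskip\noindent\textbf{Primary operators.} Fix the $h_i$. Let $k_0$ be the smallest $k\geq0$ that satisfies Eq.~\eqref{eq:exist} and $k\geq\abs{\hat\jmath_c}-\abs{\hat h_c}$ for all $c$. Each of the lower bounds $2j_i+\abs{h_T-2h_i}-j_T$ and $\abs{\hat\jmath_c}-\abs{\hat h_c}$ has the required parity and is at most $2\max j_i$. Hence $k_0\leq2\max j_i$. For $k\geq k_0$ the factor $\Xi$ does not depend on $k$. For $k\geq k_0+8$ we have $N\geq4$, so that $\Pol_N=\sigma_2\Pol_{N-2}+\sigma_3\Pol_{N-3}$. Averaging over permutations of identical particles preserves $\sigma_{2,3}$, and induction on $k$ gives Eq.~\eqref{eq:prim}.

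\medskip\noindent\textbf{Gauge singlets.} The SM part of each operator is itself gauge invariant. In unitary gauge it has a term linear in SM fields only if it contains at most one factor other than an undifferentiated Higgs doublet. Up to powers of $H^\dagger H$ and conjugation, the singlets of this type are
\begin{equation}
H^\dagger H\,,\qquad H^\dagger D^rH\,,\qquad (D^rL)H\,,\qquad\partial^rB_{\mu\nu}\,,\qquad H^\dagger(D^rW_{\mu\nu})H\,.
\end{equation}
Extra powers of $H^\dagger H$ only rescale the linear terms. The linear term of $H^\dagger D^rH$ is reproduced by $\partial^r(H^\dagger H)$ and $\partial^{r-1}J_\mu$. That of $(D^rL)H$ is reproduced by $\partial^r(LH)$. That of the last singlet is reproduced by $\partial^rB_{\mu\nu}$ and $\partial^r\partial_{[\mu}J_{\nu]}$. None of these replacements raises the dimension.

For the Higgs boson and neutrino, Table~\ref{tab:portal} follows at once. The current gives a $Z$ but no photon, with the allowed weights $w_4(0)=3$ and $w_4(\pm1)=4$. For an operator with $B_{\mu\nu}$, first subtract the basis elements that reproduce its photon amplitude. The remaining $Z$ amplitude comes from the terms with $m_Z$ in the reduction above. These have either $h_4=0$ and at least one momentum fewer, or at least two momenta fewer. They are thus current operators of no greater $d_U$. Independence follows by examining first the photon amplitude and then the $Z$ amplitude. Purely dark cubic terms induced by the Higgs expectation value can be cancelled by operators of lower dimension, and play no role.

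\medskip\noindent\textbf{Gauge multiplets.} When $V$ is a fermion or gluon, the contact amplitude is obtained by replacing every Higgs doublet by its expectation value. A multiplet of isospin $I$ and hypercharge $Y$ has at most one neutral component. If it has one, that component is selected by the symmetrised product of $I-Y$ factors of $H$ and $I+Y$ factors of $\tilde H$. Fewer than $2I$ doublets cannot form isospin $I$. In the reduction to our basis, each power of an SM fermion mass adds one doublet and removes one momentum. So $d+2I$ does not increase, which proves Eq.~\eqref{eq:iso}.

\section{Leading Operators for Any Spin}\label{app:lead}

The lowest possible dimension has $k=0$. The amplitudes are then bracket polynomials, modulo the sum $R$ of the products~\eqref{eq:prod} and its square-bracket analogue $\tilde R$. Both are antisymmetric in legs $1,2,3$. We obtain characters by counting monomials, subtracting multiples of $R$ and of $\tilde R$, and adding back multiples of $R\tilde R$.

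Fix the brackets that contain leg 4. This fixes the numbers $e_1,e_2,e_3$ of brackets joining the pairs $23$, $31$ and $12$, each of which may be angle or square. There are $\prod_c(e_c+1)$ such monomials. If $e_2=e_3$, the transposition $(23)$ has trace $(-1)^{e_1}(e_1+1)(e_2+1)$ on them. If all $e_c$ are equal, a three-cycle has trace $e_1+1$. With $r=j+\frac12$, the required values are
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
Factor & $(e_1,e_2,e_3)$ & Factor & $(e_1,e_2,e_3)$\\
\hline
$1$ & $(j,j,j)$ & $\ab{14}^2$ & $(j+1,j-1,j-1)$\\
$\ab{14}$ & $(r,r-1,r-1)$ & $\ab{24}\ab{34}$ & $(j-1,j,j)$\\
$R$ & $(r-1,r-1,r-1)$ & $R\ab{14}$ & $(j,j-1,j-1)$\\
 & & $R\tilde R$ & $(j-1,j-1,j-1)$\\
\hline
\end{tabular}
\end{center}
and the same with square brackets in place of angle brackets. Summing over factors, and including the Fermi sign, gives the traces
\begin{center}
\begin{tabular}{|c|c|c|c|}
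\hline
$(j_4,h_4)$ & Identity, $t_1$ & Transposition, $t_2$ & Three-cycle, $t_3$\\
\hline
$(0,0)$ & $(j+1)^3$ & $(-1)^j(j+1)^2$ & $j+1$\\
$(\frac12,-\frac12)$ & $3(r+1)r^2-r^3$ & $-(-1)^rr$ & $-r$\\
$(1,-1)$ & $3(j+2)j^2+3j(j+1)^2-3(j+1)j^2$ & $-(-1)^jj(j+2)$ & $0$\\
$(1,0)$ & $3(j+2)j^2+6j(j+1)^2-6(j+1)j^2+j^3$ & $0$ & $j$\\
\hline
\end{tabular}
\end{center}
The number of $S$ multiplets is $(t_1+3t_2+2t_3)/6$, doubled for the two helicities of $B_{\mu\nu}$. This gives Table~\ref{tab:single} except in the three cases where it vanishes.

Two of those have $j=0$, and can be read from Table~\ref{tab:series}. The third is $j=1$ with a Higgs boson. At $k=1$ its allowed categories are $(000)$ with $N=2$, $(\pm\pm0)$ with $N=1$, and $(+-0)$ with $N=0$. The first three have $\eta=+1$. Each contains one $S$, for a total of four.

\section{Amplitudes at Threshold}\label{app:thr}

\noindent\textbf{General channels.} In the rest frame, with the final momenta along the third axis, all the $p_i$ are diagonal. We have $p_{1,2}=m_{1,2}\mathbf 1$ and $p_3=m_3\,\mathrm{diag}(y,1/y)$ with $y<-1$. The projectors $\Pi_\pm$ onto the two spinor components are then linear combinations of $\mathbf1$ and $p_3\bar p_1$, with constant coefficients.

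A threshold amplitude is a polynomial in the components of the $\lambda_i$. For a massless leg of positive helicity we use $p_1\lt_4$ in place of $\lambda_4$. Invariance under rotations about the axis requires each monomial to have equally many upper and lower components. It is thus a product of factors $\langle i|\Pi_+|l\rangle$, and so is the threshold value of a Lorentz invariant polynomial.

To impose statistics, multiply this polynomial by $(s_3-s_1^0)(s_3-s_2^0)$, where $s_c^0$ are the threshold values. This factor is non-zero at threshold, because $s_3^0=(m_1+m_2)^2$ exceeds both $s_1^0\leq(m_2-m_3)^2$ and $s_2^0\leq(m_1-m_3)^2$. It vanishes there after any permutation that moves leg 3. Summing over permutations of identical legs therefore reproduces any threshold amplitude that has the correct symmetry in legs 1 and 2.

An identical pair in an $s$-wave has even total spin. In all cases, then, the initial spin projection ranges from $-j_{\max}$ to $j_{\max}$. For massive $V$, the projection can always be conserved using the values 0 or $\pm\frac12$. For massless $V$, the condition is $\abs{h_4}\leq j_{\max}+j_3$. The two sides differ by an integer, so for SM particles it fails only if $\abs{h_4}=1$ and $j_{\max}=j_3=0$. This proves Theorem~\ref{thm:thr}.

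\medskip\noindent\textbf{Leading single-component operators.} For a common dark mass $m$ we have $p_4=-m\,\mathrm{diag}(2+y,2+1/y)$. The range $0\leq m_V<m$ corresponds to $-2\leq y<-1$. Choose the spin states
\begin{equation}\label{eq:point}
\lt_1=\lt_3=(1,1)\,,\qquad\lt_2=(1,0)\,,\qquad\lambda_4=(0,1)\,,
\end{equation}
and put $\kappa=y-1/y\neq0$. Taking brackets to be determinants, we find
\begin{gather}
(\ab{23},\ab{31},\ab{12})=(1/y,\kappa,-1)\,,\qquad([23],[31],[12])=(1,0,-1)\,,\notag\\
(\ab{14},\ab{24},\ab{34})=(1,1,y)\,.
\end{gather}
For a $Z$ we also have $[14]=[24]=[34]\neq0$.

Define $\alpha_1=[23]\ab{14}$ and $\beta_1=[23]\ab{31}\ab{12}$, with cyclic images $\alpha_{2,3}$ and $\beta_{2,3}$. A transposition permutes each triple and reverses its sign. At the point~\eqref{eq:point}, $\alpha=(1,0,-y)$ and $\beta=-\kappa\,(1,0,1/y)$. The following combinations are all non-zero there:
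\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Polynomial & $j$ & Sign under exchange & Value\\
\hline
$\mathcal A=\sum_{\rm cyc}\alpha_1$ & $1/2$ & $-$ & $1-y$\\
$\tilde{\mathcal A}=\sum_{\rm cyc}\ab{23}[14]$ & $1/2$ & $-$ & $(y-1)[14]$\\
$\mathcal B=\sum_{\rm cyc}\alpha_1(\beta_2-\beta_3)$ & $3/2$ & $-$ & $\kappa(y+1/y)$\\
$\mathcal C=\prod_{\rm cyc}(\beta_1-\beta_2)$ & $3$ & $+$ & $\kappa^3(1-y)/y^2$\\
$\mathcal D=(\ab{12}\ab{23}\ab{31})^2$ & $2$ & $+$ & $\kappa^2/y^2$\\
\hline
\end{tabular}
\end{center}
None contains a momentum. Multiplication by $\mathcal D$ raises $j$ by two and preserves the statistics. We start from $1$ and $\mathcal C$ for $H^\dagger H$, from $\mathcal A$ and $\mathcal B$ for $LH$, from $\mathcal A^2$ and $\mathcal{AB}$ for $B_{\mu\nu}$, and from $\mathcal A\tilde{\mathcal A}$ and $\mathcal B\tilde{\mathcal A}$ for $J_\mu$. This gives an $s$-wave operator for every entry of Table~\ref{tab:single} with $k=0$.

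Three entries remain. For $j=1$ and a Higgs boson,
\begin{equation}
\sum_{\rm cyc}\ab{23}[23]\,\langle1|p_4|1]=m\kappa\,(1/y-2)\neq0\,.
\end{equation}
For $j=0$ and $J_\mu$, the threshold value of $\sum_cs_c\langle4|p_c|4]$ is $(m_Z^2-9m^2)\langle4|p_1|4]$. This is non-zero for a longitudinal $Z$. For $j=0$ and a photon, Theorems~\ref{thm:basis} and~\ref{thm:flav} show that every amplitude is a symmetric polynomial in the $s_c$ times
\begin{equation}
\langle4|p_1\bar p_2|4\rangle\,(s_1-s_2)(s_2-s_3)(s_3-s_1)
\end{equation}
or its parity conjugate. The first two factors each vanish linearly in $p_1-p_2$, so $\sigma v=O(v^4)$. This completes the proof of Theorem~\ref{thm:single}.

\begin{thebibliography}{99}
\bibitem{Hambye} T.~Hambye, \emph{Hidden vector dark matter}, JHEP 01 (2009) 028, arXiv:0811.0172.
\bibitem{DT} F.~D'Eramo and J.~Thaler, \emph{Semi-annihilation of dark matter}, JHEP 06 (2010) 109, arXiv:1003.5912.
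\bibitem{DMT} F.~D'Eramo, M.~McCullough and J.~Thaler, \emph{Multiple gamma lines from semi-annihilation}, JCAP 04 (2013) 030, arXiv:1210.7817.
\bibitem{DMS} F.~D'Eramo, S.~Manconi and T.~Sassi, \emph{Cosmic-ray signatures of annihilating and semi-annihilating dark matter via one-step cascades}, arXiv:2604.21976.
\bibitem{BGIMR} B.~Betancourt Kamenetskaia, M.~Garny, A.~Ibarra, A.~Musumeci and M.~Reichard, \emph{Cosmological signals of dark matter semi-annihilation}, arXiv:2606.14495.
\bibitem{CS} Y.~Cai and A.~Spray, \emph{A systematic effective operator analysis of semi-annihilating dark matter}, arXiv:1611.09360.
\bibitem{CDPS} J.~C.~Criado, A.~Djouadi, M.~P\'erez-Victoria and J.~Santiago, \emph{A complete effective field theory for dark matter}, JHEP 07 (2021) 081, arXiv:2104.14443.
\bibitem{AAJM} J.~Aebischer, W.~Altmannshofer, E.~E.~Jenkins and A.~V.~Manohar, \emph{Dark matter effective field theory and an application to vector dark matter}, JHEP 06 (2022) 086, arXiv:2202.06968.
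\bibitem{CKRV} J.~C.~Criado, N.~Koivunen, M.~Raidal and H.~Veerm\"ae, \emph{Dark matter of any spin: an effective field theory and applications}, arXiv:2010.02224.
\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, \emph{Scattering amplitudes for all masses and spins}, JHEP 11 (2021) 070, arXiv:1709.04891.
\bibitem{DKMSW} G.~Durieux, T.~Kitahara, C.~S.~Machado, Y.~Shadmi and Y.~Weiss, \emph{Constructing massive on-shell contact terms}, JHEP 12 (2020) 175, arXiv:2008.09652.
\bibitem{DeAngelis} S.~De Angelis, \emph{Amplitude bases in generic EFTs}, JHEP 08 (2022) 299, arXiv:2202.02681.
\bibitem{DMSZ} Z.-Y.~Dong, T.~Ma, J.~Shu and Y.-H.~Zheng, \emph{Constructing generic effective field theory for all masses and spins}, Phys.\ Rev.\ D 106 (2022) 116010, arXiv:2202.08350.
\bibitem{DMYZ} Z.~Dong, T.~Ma, C.~Yang and Z.~Zhou, \emph{Dark photons and high spin particles: complete EFT operator basis}, JHEP 07 (2025) 104, arXiv:2412.20096.
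\bibitem{Ni} Y.-H.~Ni, H.~Sun, Y.-N.~Wang, C.~Wu and J.-H.~Yu, \emph{Massless-massive amplitude correspondence III: massive amplitude bases in the SMEFT}, arXiv:2609.11767.
\bibitem{Xiao} M.-L.~Xiao, \emph{Reducing massive scattering amplitudes to normal form}, arXiv:2611.14270.
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Operator bases, $S$-matrices, and their partition functions}, arXiv:1706.08520.
\bibitem{GHLMM} L.~Gr\'af, B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Hilbert series, the Higgs mechanism, and HEFT}, JHEP 02 (2023) 064, arXiv:2211.06275.
\bibitem{CCLL} S.~Chang, M.~Chen, D.~Liu and M.~A.~Luty, \emph{Primary observables for indirect searches at colliders}, arXiv:2212.06215.
\bibitem{Williams} D.~N.~Williams, \emph{Construction of invariant scalar amplitudes without kinematical singularities for arbitrary-spin nonzero-mass two-body scattering processes}, report UCRL-11113 (1963).
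\bibitem{Hepp} K.~Hepp, \emph{Lorentz-kovariante analytische Funktionen}, Helv.\ Phys.\ Acta 36 (1963) 355.
\bibitem{Chowdhury} S.~D.~Chowdhury, A.~Gadde, T.~Gopalka, I.~Halder, L.~Janagal and S.~Minwalla, \emph{Classifying and constraining local four photon and four graviton S-matrices}, arXiv:1910.14392.
\bibitem{DLP} G.~De Laurentis and B.~Page, JHEP 12 (2022) 140, arXiv:2203.04269.
\bibitem{EPS} Y.~El Maazouz, A.~Pfister and B.~Sturmfels, \emph{Spinor-helicity varieties}, SIAM J.\ Appl.\ Algebra Geom.\ 9 (2025) 848, arXiv:2406.17331.
\bibitem{Hochster} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann.\ Math.\ 96 (1972) 318.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press (1998), Sections 1.6 and 2.1.
\end{thebibliography}

\end{document}
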